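\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\Th}{Th}
\newcommand{\eps}{\varepsilon}

\title{A majority rule on the Cayley tree\\ that is stable under biased noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a monotone cellular automaton on a finite regular tree in which each spin follows the majority of the values held by its parent at a few earlier times. The delays are produced by the tree itself, so the rule is the same in all generations. We prove that both constant configurations are stable under arbitrary weak noise. For every $K\ge2$ and $\gamma<1$ this gives an explicit finite range majority rule for Ising spins on the $K$-ary Cayley tree with $N$ vertices which keeps every generation, leaves included, magnetized for a time $\exp(cN^\gamma)$, whatever the bias of the noise. This answers a question of Tobias, Stahl and Khemani. On the canopy tree the noisy automaton is not ergodic.
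\end{abstract}

\section{Introduction}\label{intro}

It is a classical problem to decide when noisy components with local interactions can keep one bit for a long time. On $\mathbb Z^d$, $d\ge2$, Toom~\cite{toom} showed that very simple monotone rules do so, even if the noise favors the wrong value; see also~\cite{bs,sst}. On $\mathbb Z$ the known solutions are of another nature. The rule of Tsirelson~\cite{tsi} depends on position and time. That of G\'acs~\cite{gacs1,gacs2} is homogeneous, but it rests on self-simulation and has an enormous alphabet. On infinite regular trees plain majority voting has several equilibria~\cite{bg,dh,dg}, because every finite set has a large boundary. Finite trees are closer to $\mathbb Z$ in this respect. A whole subtree hangs from a single edge, the Ising model with free boundary has no long range order, and its Glauber dynamics relaxes in polynomial time~\cite{bkmp}.

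Tobias, Stahl and Khemani~\cite{tsk} recently proposed a simple irreversible rule for the finite Cayley tree: a majority vote in which the parent counts $R$ times and each of the $K$ children counts once. For $1<R<K$ and weak symmetric noise, a self-consistent theory and simulations lead them to predict long range order down to the leaves, and a memory time $\exp(aN^{\log_KR})$ on a tree with $N$ vertices. These results are not rigorous. They also find that any bias in the noise destroys the ordered phase. They single out, as the most natural question left open by their work, whether the rule can be modified so as to be stable under bias, as Toom's is. As in~\cite{tsk}, what is sought is a simple and spatially uniform rule, as opposed to an adaptation of G\'acs' construction. In this paper we give such a rule and prove its stability.

We begin with a description in words, for the smallest values of the parameters. Every vertex other than a leaf has $19$ numbered children. Every vertex carries a spin and three auxiliary bits. At each step, each bit either copies a nearby bit or takes the majority of three or five nearby bits.

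Two of the auxiliary bits make every vertex into a \emph{delay line}. The line of a vertex consists of three parallel rows, each made of the lines of five children placed in series, followed by a majority vote. The delay thus grows geometrically with the height of the vertex, while the probability of a transmission error stays of the order of the noise. The lines of the four remaining children, again in series, are fed with the spin of the vertex. So five equally spaced values from the past of that spin are always at hand, and each child takes their majority as its own spin. A flipped subtree cannot sustain itself under this rule, and is overwritten from above. The last auxiliary bit computes a recursive majority of the spins of the leaves and returns it to the root.

We are interested in the behavior of this automaton when the noise is fixed and the tree grows. Our main result is Theorem~\ref{main}. It is stated for one Ising spin per vertex and any branching number $K\ge2$, the automaton being encoded as a majority rule of finite range. Under any weak noise, even an adversarial one, both ordered phases survive in all generations for a time $\exp(cN^\gamma)$, and $\gamma$ can be taken arbitrarily close to $1$. Our rule is synchronous, looks beyond nearest neighbors and uses the numbering of the children. Some departure from the setting of~\cite{tsk} is unavoidable; see Proposition~\ref{nogo}. We prove nothing about the rule of~\cite{tsk} at zero bias.

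Several ingredients are classical. Restoring a signal by a majority of copies goes back to von Neumann~\cite{vn}, and recursive majority on noisy trees is studied in~\cite{mos}. Voting at all scales of a geometric sequence is the idea of Tsirelson~\cite{tsi}. Here the scales lie on the time axis and are generated by the tree, which is why the rule can be homogeneous. The counting in Section~\ref{aux} is a Peierls argument of the kind used in~\cite{toom,bs}. The proofs are self-contained.

The automaton is defined in Section~\ref{model}. In Section~\ref{rep} we eliminate the delay lines and obtain a description of the errors in terms of the spins alone. This already gives nonergodicity on the canopy tree, in Section~\ref{canopy}. Finite trees, where the root has to remember the bit as well, are treated in Section~\ref{finite}.

\section{The model}\label{model}

We fix integers $m\ge2$ and $Q\ge 8m+3$, and put $J=2m+1$. The case described above is $m=2$, $Q=19$. Let $\mathbb T_n$ be the tree with root $o$ whose leaves are at distance $n$ from $o$ and whose other vertices have $Q$ children each, numbered from $1$ to $Q$. The \emph{height} of a vertex is its distance to the leaves below it.

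The first $3J$ children of a vertex $u$ are called \emph{wires}, and are denoted by $u[i,j]$, $1\le i\le3$, $1\le j\le J$. The next $2m$ children are called \emph{taps}, and are denoted by $u\langle j\rangle$, $1\le j\le 2m$. In addition, the first $4m-3$ children of $u$ are called its \emph{voters}.

Every vertex $v$ carries four bits $a_v,b_v,s_v,r_v\in\{-1,1\}$, and $s_v$ is its \emph{spin}. The \emph{source} of a child $v$ of $u$ is the bit
\[
p_v=\begin{cases}
a_u,&\text{if }v=u[i,1],\\
b_{u[i,j-1]},&\text{if }v=u[i,j],\ j\ge2,\\
b_{u\langle j-1\rangle},&\text{if }v=u\langle j\rangle,\ j\ge2,\\
s_u,&\text{otherwise (in particular if $v=u\langle1\rangle$).}
\end{cases}
\]
For the root we set $p_o=s_o$.

\begin{defin}\label{auto}
The \emph{delayed majority automaton} updates all bits simultaneously, as follows. The left-hand sides are values at time $t$, and the right-hand sides are evaluated at time $t-1$.
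\begin{align}
a_v&\leftarrow p_v,\label{ra}\\
b_v&\leftarrow\begin{cases}a_v,&\text{if $v$ is a leaf},\\ \Maj(b_{v[1,J]},b_{v[2,J]},b_{v[3,J]}),&\text{otherwise},\end{cases}\label{rb}\\
s_v&\leftarrow\begin{cases}r_o,&\text{if }v=o,\\ \Maj(s_u,b_{u\langle1\rangle},\dots,b_{u\langle2m\rangle}),&\text{if $v$ is a child of $u$},\end{cases}\label{rs}\\
r_v&\leftarrow\begin{cases}s_v,&\text{if $v$ is a leaf},\\ \Maj(r_w:\ w\text{ a voter of }v),&\text{otherwise}.\end{cases}\label{rr}
\end{align}
\end{defin}

All the majorities have an odd number of arguments. The rule is therefore monotone and commutes with the global change of sign.

We use Toom's notion of noise, which makes sense for any automaton. A \emph{cell} is a pair formed by a bit and a time.

\begin{defin}\label{noise}
Given a random sequence of configurations indexed by $t\ge0$, let $F$ be the set of cells with $t\ge1$ at which the rule is violated. We call the sequence an \emph{$\eps$-perturbation} of the automaton if
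\begin{equation}\label{toomcond}
P(S\subset F)\le\eps^{|S|}\qquad\text{for every finite set $S$ of cells.}
\end{equation}
\end{defin}

\begin{rmk}\label{indep}
The basic example is \emph{independent noise} of intensity $\eps$ and bias $\theta\in[-1,1]$. After each step, each bit is replaced with probability $\eps$ by a random sign of mean $\theta$, all choices being independent. Definition~\ref{noise} also allows the noise to depend on position, time and the past of the process.
\end{rmk}

The class of $\eps$-perturbations is invariant under the change of sign. In the proofs of stability we may thus suppose, and always do, that all bits equal $1$ at time $0$. We also set them equal to $1$ at negative times. The rule then holds at every cell outside $F$, for all $t\in\mathbb Z$, and~\eqref{toomcond} holds for cells with arbitrary times.

\section{A representation of the spin dynamics}\label{rep}

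In this section we show that, up to rare and essentially independent errors, a spin is a majority of past values of the spin of its parent. We use neither~\eqref{rr} nor the first line of~\eqref{rs}. From now on we assume that
\begin{equation}\label{small}
\eps\le\frac1{27J^2}.
\end{equation}

Since $F$ need not have a product law, we keep track of events through their witnesses. A \emph{family} is a finite collection $\mathcal A$ of finite sets of cells. It \emph{occurs} if one of its members is contained in $F$. Its \emph{support} is the union of its members, and its \emph{weight} is
\[
\|\mathcal A\|=\sum_{A\in\mathcal A}\eps^{|A|}.
\]
By~\eqref{toomcond}, $\mathcal A$ occurs with probability at most $\|\mathcal A\|$. A union of families occurs if and only if one of them does, and the weight is subadditive.

Let $\mathcal A_1,\dots,\mathcal A_q$ have pairwise disjoint supports. We write $\Th_p(\mathcal A_1,\dots,\mathcal A_q)$ for the family of all unions of $p$ sets taken from $p$ different $\mathcal A_i$'s. It occurs if and only if at least $p$ of the $\mathcal A_i$'s occur, and
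\begin{equation}\label{th}
\|\Th_p(\mathcal A_1,\dots,\mathcal A_q)\|\le\binom qp\max_i\|\mathcal A_i\|^p.
\end{equation}

The delay of a line of height $k$ will be $\ell_k$, where
\[
\ell_0=2,\qquad \ell_k=J\ell_{k-1}+2,\quad k\ge1.
\]

\begin{lem}\label{digits}
If $j_0,\dots,j_k\in\{0,\dots,2m\}$, then the sum $\sum_{i=0}^kj_i\ell_i$ determines $j_0,\dots,j_k$.
\end{lem}

\begin{proof}
We have $2m\sum_{i<k}\ell_i<\ell_k$ for all $k$. This is clear for $k=0$, and if it holds for $k$, then $2m\sum_{i\le k}\ell_i<J\ell_k<\ell_{k+1}$. So the largest index at which two sequences differ decides which of their sums is strictly larger.
\end{proof}

We now define a family $\Lambda(v,t)$, $t\in\mathbb Z$, by induction on the height $k$ of $v$. It accounts for the errors on the symbol that enters the line of $v$ at time $t$. Let $W(v)$ consist of $v$ and of the descendants reached from $v$ by stepping only to wires. If $k=0$, let
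\[
\Lambda(v,t)=\bigl\{\{(a_v,t+1)\},\{(b_v,t+\ell_0)\}\bigr\}.
\]
If $k\ge1$, let
\[
\Lambda(v,t)=\bigl\{\{(a_v,t+1)\},\{(b_v,t+\ell_k)\}\bigr\}\cup\Th_2(\mathcal L_1,\mathcal L_2,\mathcal L_3),
\]
where
\[
\mathcal L_i=\bigcup_{j=1}^J\Lambda\bigl(v[i,j],\,t+1+(j-1)\ell_{k-1}\bigr).
\]
The $\mathcal L_i$'s have disjoint supports by part (a) of the next lemma.

\begin{lem}\label{line}
Let $v$ have height $k$, and let $t\in\mathbb Z$.
\begin{enumerate}
\item[(a)] The support of $\Lambda(v,t)$ consists of exactly one cell for each of the bits $a_w,b_w$, $w\in W(v)$. Moreover, $\Lambda(v,t)$ is the translate of $\Lambda(v,0)$ by $t$ units of time.
\item[(b)] $\|\Lambda(v,t)\|\le3\eps$.
\item[(c)] If $\Lambda(v,t)$ does not occur, then $b_v(t+\ell_k)=p_v(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
All three claims are immediate for $k=0$. Let $k\ge1$ and suppose that they hold at height $k-1$. Since $W(v)$ is the disjoint union of $\{v\}$ and the sets $W(v[i,j])$, we get (a). By~\eqref{th} and~\eqref{small},
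\[
\|\Lambda(v,t)\|\le2\eps+3(3J\eps)^2\le3\eps,
\]
which is (b).

If $\Lambda(v,t)$ does not occur, then $a_v(t+1)=p_v(t)$, and there are two values of $i$ for which $\mathcal L_i$ does not occur. For these we apply (c) to $v[i,1],\dots,v[i,J]$ in turn, and find
\[
b_{v[i,J]}(t+1+J\ell_{k-1})=a_v(t+1).
\]
Since $t+1+J\ell_{k-1}=t+\ell_k-1$ and $(b_v,t+\ell_k)\notin F$, claim (c) follows from~\eqref{rb}.
\end{proof}

\begin{rmk}
The lemma says nothing about the bits deep inside a line. They have been copied many times and need not be reliable. The output is reliable because the three rows carry the \emph{same} symbol, so that a row which has corrupted it is outvoted. For this reason we keep the transport of symbols separate from the vote among different times.
\end{rmk}

A \emph{point} is a pair $(v,t)$ formed by a vertex and a time. If $v$ has height $k$, let
\[
\Psi(v,t)=\bigl\{\{(s_v,t)\}\bigr\}\cup\bigcup_{j=1}^{2m}\Lambda\bigl(v\langle j\rangle,\,t+(j-1)\ell_{k-1}\bigr),
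\]
where the union over $j$ is omitted if $v$ is a leaf.

\begin{defin}
The point $(v,t)$ is \emph{bad} if $s_v(t)=-1$ or $\Psi(v,t)$ occurs.
\end{defin}

The following lemma is all that we will need to know about the bits $a$ and $b$.

\begin{lem}\label{bad}
\begin{enumerate}
\item[(a)] The families $\Psi(v,t)$ attached to distinct points have disjoint supports, and these contain no cell of an $r$ bit. Moreover, $\|\Psi(v,t)\|\le7m\eps$.
\item[(b)] Let $v$ have height $k$ and parent $u$. If $(v,t)$ is bad and $\Psi(v,t)$ does not occur, then at least $m+1$ of the points $(u,t-1-j\ell_k)$, $0\le j\le2m$, are bad.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $e\ne e'$ are taps, of the same vertex or not, then $W(e)\cap W(e')=\varnothing$. Otherwise one of them would lie on a path of wires descending from the other, and so would be a wire. For a fixed tap $e$, the supports of $\Lambda(e,t)$, $t\in\mathbb Z$, are disjoint by Lemma~\ref{line}(a). This proves the claims about the supports. The weight is at most $\eps+6m\eps$ by Lemma~\ref{line}(b).

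(b) We have $s_v(t)=-1$ and $(s_v,t)\notin F$. So at least $m+1$ of the bits $s_u,b_{u\langle1\rangle},\dots,b_{u\langle2m\rangle}$ equal $-1$ at time $t-1$. Number these bits by $j=0,\dots,2m$, and put $\tau=t-1-j\ell_k$. It is enough to show that the $j$th bit equals $1$ at time $t-1$ if $(u,\tau)$ is not bad. For $j=0$ this is obvious. For $j\ge1$, since $\Psi(u,\tau)$ does not occur, Lemma~\ref{line}(c) applied to $u\langle1\rangle,\dots,u\langle j\rangle$ in turn gives
\[
b_{u\langle j\rangle}(t-1)=b_{u\langle j\rangle}(\tau+j\ell_k)=s_u(\tau)=1.\qedhere
\]
\end{proof}

\section{The automaton on the canopy tree}\label{canopy}

The \emph{canopy tree} $\mathbb T_\infty$ is the increasing union of the trees $\mathbb T_n$, where $\mathbb T_n$ is identified with the subtree below one of the children of the root of $\mathbb T_{n+1}$. It is what a large finite tree looks like from a leaf. Every vertex has a parent and a finite height. So Definition~\ref{auto}, without the clauses for the root, defines an automaton on $\mathbb T_\infty$, and Section~\ref{rep} applies to it unchanged.

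We first show that errors do not accumulate from one generation to the next. The lemma holds on $\mathbb T_n$ as well as on $\mathbb T_\infty$.

\begin{lem}\label{down}
Let $v=v_0,v_1,\dots,v_d$ be vertices, each a child of the next. Let $\Xi(\tau)$, $\tau\in\mathbb Z$, be families of weight at most $16m\eps$. Suppose that their supports are disjoint from each other and from those of all $\Psi(v_i,\tau')$, $i<d$, $\tau'\in\mathbb Z$. Given $t$, let $G$ be the event that $\Xi(\tau)$ occurs for every $\tau\le t-d$ such that $(v_d,\tau)$ is bad. Then
\[
P\bigl(\{s_v(t)=-1\}\cap G\bigr)\le16m\eps.
\]
\end{lem}

\begin{proof}
Let $k$ be the height of $v$. Put $\Theta_d(\tau)=\Xi(\tau)$ and, for $i=d-1,\dots,0$,
\begin{equation}\label{theta}
\Theta_i(\tau)=\Psi(v_i,\tau)\cup\Th_{m+1}\bigl(\Theta_{i+1}(\tau-1-j\ell_{k+i}):\ 0\le j\le2m\bigr).
\end{equation}
We must check that the arguments of $\Th_{m+1}$ have disjoint supports. The $j$th one is built from families $\Psi(v_h,\tau')$ with $i<h<d$, and $\Xi(\tau')$ with $h=d$, where
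\[
\tau'=\tau-(h-i)-\sum_{l=i}^{h-1}j_l\ell_{k+l},\qquad j_i=j,\quad 0\le j_l\le2m.
\]
By Lemma~\ref{digits}, the pair $(h,\tau')$ determines $j$. Different pairs have disjoint supports, by Lemma~\ref{bad}(a) and the hypothesis. So~\eqref{theta} makes sense.

From~\eqref{small} we have $64m\eps\le1/2$. By~\eqref{th} and downward induction on $i$,
\[
\|\Theta_i(\tau)\|\le7m\eps+2^{2m+1}(16m\eps)^{m+1}=7m\eps+32m\eps\,(64m\eps)^m\le16m\eps.
\]
Finally, Lemma~\ref{bad}(b) and downward induction show that, on $G$, the family $\Theta_i(\tau)$ occurs whenever $\tau\le t-i$ and $(v_i,\tau)$ is bad. The event in the statement therefore implies that $\Theta_0(t)$ occurs.
\end{proof}

\begin{theo}\label{nonerg}
Let $\eps\le1/(27J^2)$ and $\omega\in\{-1,1\}$. For every $\eps$-perturbation of the automaton on $\mathbb T_\infty$ started with all bits equal to $\omega$,
\[
P(s_v(t)\ne\omega)\le16m\eps\qquad\text{for all $v$ and all $t\ge0$.}
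\]
In particular, under independent noise of intensity $\eps$ and any bias, there are at least two stationary measures.
\end{theo}

\begin{proof}
Let $\omega=1$. We apply Lemma~\ref{down} with $d=t$ and $\Xi(\tau)=\Psi(v_d,\tau)$. All spins equal $1$ at times $\tau\le0$, so $G$ always holds, and the bound follows.

Under independent noise the process is a Feller chain on a compact space. Any weak limit point $\mu^\omega$ of the Ces\`aro averages of its laws is stationary, and satisfies $\mu^\omega(s_v\ne\omega)\le16m\eps<1/2$. Hence $\mu^1\ne\mu^{-1}$.
\end{proof}

\begin{rmk}
For $m=2$ the condition on the noise is $\eps\le1/675$. If $\eps>0$ and $|\theta|<1$, then all local transition probabilities are positive. Every finite subset of $\mathbb T_\infty$ is separated from infinity by one edge, just as on the half line. Thus Theorem~\ref{nonerg} gives a monotone nonergodic automaton with positive rates, and with $16$ states per vertex, on a graph which has the bottlenecks of one dimension.
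\end{rmk}

\section{Stability on finite trees}\label{finite}

\subsection{Ising spins on the Cayley tree}\label{ising}

We can now state our main result. Fix $K\ge2$. Let $\mathbb C_H$ be the rooted $K$-ary tree of height $H$, with numbered children, and let $N$ be its number of vertices. We consider synchronous rules for one spin $\eta_x\in\{-1,1\}$ at each vertex $x$.

Such a rule is \emph{homogeneous of range $\rho$} if the new value at $x$ is a function of the spins in the ball of radius $\rho$ around $x$, and if this function depends only on the shape of that ball, with its parent relation and its numbering. In particular it does not depend on $H$, nor on the generation of $x$ when $x$ is far from the root and from the leaves.

\begin{theo}\label{main}
Let $K\ge2$ and $\gamma,\delta\in(0,1)$. There are constants $c,C,H_0>0$ and a homogeneous rule of finite range, in which every spin either copies a spin or takes the majority of an odd number of spins, with the following property.

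For every $H\ge H_0$ there are a set $O\subset\mathbb C_H$, containing at least a fraction $1-\delta$ of each generation, and a recursive majority $M$ of spins such that, if $\eps\le1/(2C)$ and $\eta$ is an $\eps$-perturbation started with all spins equal to $\omega\in\{-1,1\}$, then for all $t\ge1$ and $x\in O$
\begin{align}
P\bigl(M(\eta(t'))\ne\omega\text{ for some }t'\le t\bigr)&\le2t\,(C\eps)^{cN^\gamma},\label{mem}\\
P\bigl(\eta_x(t)\ne\omega\bigr)&\le C\eps+2t\,(C\eps)^{cN^\gamma}.\label{lro}
\end{align}
\end{theo}

\begin{rmk}
The theorem gives the three signs of order considered in~\cite{tsk}, in both phases and for any bias. Let $H\to\infty$, with $t\le(C\eps)^{-cN^\gamma/2}$. The mean of $\omega\eta_x(t)$ over any generation, including that of the leaves, has expectation at least $1-2\delta-2C\eps-o(1)$. For $x,y\in O$, at whatever distance,
\[
E\bigl(\eta_x(t)\eta_y(t)\bigr)\ge1-4C\eps-o(1).
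\]
With probability tending to one, $M$ returns the initial sign at all these times.

In~\cite{tsk} the root has $K+1$ children. That tree is covered by running our rule in each of the $K+1$ branches, and letting the root copy one of its children. We do not know how to obtain a comparably simple rule with asynchronous updates, or without numbering the children.
\end{rmk}

No change of the weights in the rule of~\cite{tsk}, and indeed no monotone rule of the same form, is stable in the sense of Theorem~\ref{main}.

\begin{prop}\label{nogo}
Suppose that every vertex of $\mathbb C_H$, $H\ge2$, other than the root and the leaves applies the same monotone function $f$ to its own spin, that of its parent and those of its children, in this order. Suppose that a leaf which agrees with its parent does not change. Then there is a sign $\omega$, depending only on $f$, such that the following holds. Under independent noise of intensity $\eps$ and bias $-\omega$, starting from all spins equal to $\omega$, every vertex $y$ of height one satisfies
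\[
P(\eta_y(t)=\omega)\le(1-\eps^{K+1})^{\min(t,H)}.
\]
\end{prop}

\begin{proof}
Suppose first that $f(1,-1,1,\dots,1)=1$, and take $\omega=-1$, so that the noise only creates $1$'s. At each step it sets $y$ and all its children to $1$ with probability $\eps^{K+1}$. By monotonicity they then remain equal to $1$ forever.

Otherwise $f(1,-1,1,\dots,1)=-1$, so $f=-1$ whenever the parent has spin $-1$. Take $\omega=1$, so that the noise only creates $-1$'s. Then $\eta_y(t)=-1$ as soon as the noise hits the $i$th ancestor of $y$ at time $t-i$ for some $0\le i<\min(t,H)$. Hence $P(\eta_y(t)=1)\le(1-\eps)^{\min(t,H)}$.
\end{proof}

\subsection{Stability of the delayed majority automaton}

Theorem~\ref{main} will be obtained in Section~\ref{pfmain} from the corresponding result for the automaton on $\mathbb T_n$, to which we return.

A \emph{pruned tree} at a vertex $v$ is obtained by choosing $m$ voters of $v$, then $m$ voters of each of these, and so on down to the leaves. It is \emph{negative at time $t$} if all its leaves have spin $-1$ at that time. Let
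\[
\zeta=\inf\{t:\ \text{some pruned tree at $o$ is negative at time }t\}.
\]
Note that $\zeta\ge1$. Put
\[
\kappa=(2m+6)(m+1)+1,\qquad C=8m\,2^\kappa.
\]

\begin{theo}\label{four}
Let $\eps\le1/(2C)$. For every $\eps$-perturbation of the automaton on $\mathbb T_n$ started with all bits equal to $1$, every vertex $v$ and every $t\ge0$,
\begin{align}
P(\zeta\le t)&\le2t\,(C\eps)^{m^n},\label{f1}\\
P\bigl(s_v(t)=-1,\ \zeta>t\bigr)&\le16m\eps.\label{f2}
\end{align}
\end{theo}

The hypothesis implies~\eqref{small} and $\eps\le2^{-10}$. It is in force in the next two subsections.

The new difficulty, compared to the canopy tree, is that errors now travel in a loop, from the root to the leaves and back. We will see that before time $\zeta$ every error at the root is witnessed by noise attached to that time alone. We then show that such errors, together with those made on the way down, are very unlikely to produce a negative pruned tree.

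\subsection{Auxiliary results for the proof of Theorem~\ref{four}}\label{aux}

We start with the way up. For a leaf $v$ let $\mathcal R(v,t)=\{\{(r_v,t+1)\}\}$. For $v$ of height $k\ge1$ let
\[
\mathcal R(v,t)=\bigl\{\{(r_v,t+k+1)\}\bigr\}\cup\Th_m\bigl(\mathcal R(w,t):\ w\text{ a voter of }v\bigr).
\]
The arguments of $\Th_m$ are supported in different subtrees. Finally, let
\begin{equation}\label{xi}
\Xi(t)=\Psi(o,t)\cup\mathcal R(o,t-n-2).
\end{equation}

\begin{lem}\label{up}
\begin{enumerate}
\item[(a)] The supports of the families $\Xi(t)$, $t\in\mathbb Z$, are disjoint from each other and from those of all $\Psi(v,\tau)$, $v\ne o$. Moreover, $\|\Xi(t)\|\le8m\eps$.
\item[(b)] If $t\le\zeta$ and $(o,t)$ is bad, then $\Xi(t)$ occurs.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The support of $\mathcal R(o,t)$ consists of cells $(r_v,t+k+1)$, where $k$ is the height of $v$. Such a cell determines $t$. Together with Lemma~\ref{bad}(a), this gives the claim about the supports. By~\eqref{th} and induction on the height,
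\[
\|\mathcal R(v,t)\|\le\eps+2^{4m-3}(2\eps)^m\le\eps+(32\eps)^2\le2\eps.
\]
Thus $\|\Xi(t)\|\le7m\eps+2\eps\le8m\eps$.

(b) We claim that if $v$ has height $k$ and $r_v(\tau+k+1)=-1$, then either $\mathcal R(v,\tau)$ occurs or some pruned tree at $v$ is negative at time $\tau$. For a leaf this is clear from~\eqref{rr}. Let $k\ge1$. We may suppose that $(r_v,\tau+k+1)\notin F$. Then at least $2m-1$ voters $w$ of $v$ have $r_w(\tau+k)=-1$. By induction each of them satisfies one of the two alternatives, so $m$ of them satisfy the same one. That alternative then holds for $v$, and the claim is proved.

Now let $(o,t)$ be bad with $t\le\zeta$, and suppose that $\Psi(o,t)$ does not occur. Then $r_o(t-1)=s_o(t)=-1$. We apply the claim with $v=o$ and $\tau=t-n-2<\zeta$, and conclude that $\mathcal R(o,t-n-2)$ occurs.
\end{proof}

We turn to the way down. Different leaves share ancestors, so their errors are not independent, and we have to follow them simultaneously.

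\begin{defin}
An \emph{explanation} at time $t$ consists of a pruned tree $S$ at $o$, sets of points $X_0,\dots,X_n$, and a set $I(z)\subset\{0,\dots,2m\}$ for each of these points $z$, such that:
\begin{enumerate}
\item[(i)] $X_0=\{(v,t):v\text{ a leaf of }S\}$;
\item[(ii)] each $I(z)$ is empty or has $m+1$ elements, and it is empty if $z\in X_n$;
\item[(iii)] for $k<n$, the set $X_{k+1}$ consists of the points $(u,\tau-1-j\ell_k)$, where $z=(v,\tau)\in X_k$, $u$ is the parent of $v$ and $j\in I(z)$.
\end{enumerate}
A point $z$ is \emph{terminal} if $I(z)=\varnothing$.
\end{defin}

The next lemma is where it matters that the threshold $m+1$ of the vote in time exceeds the branching number $m$ of a pruned tree.

\begin{lem}\label{count}
Every explanation has at least $m^n$ terminal points. For each $t$ and $y$, there are at most $2^{\kappa y}$ explanations at time $t$ with $y$ terminal points.
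\end{lem}

\begin{proof}
Let $x_k=|X_k|$, let $y_k$ be the number of terminal points in $X_k$, and put $x=\sum_kx_k$ and $y=\sum_ky_k$. Every point of $X_k$ has the form
\[
\Bigl(v,\ t-k-\sum_{i<k}j_i\ell_i\Bigr),\qquad v\in S\text{ of height }k,\quad 0\le j_i\le2m.
\]

Fix $k<n$. There are $(m+1)(x_k-y_k)$ pairs $(z,j)$ with $z=(v,\tau)\in X_k$ and $j\in I(z)$, and each produces a point of $X_{k+1}$. By Lemma~\ref{digits}, the time of that point determines both $\tau$ and $j$. Its vertex leaves $m$ possibilities for $v$. Hence
\[
(m+1)(x_k-y_k)\le m\,x_{k+1}.
\]
Summing over $k<n$ and using $x_n=y_n$, we obtain $(m+1)(x-y)\le m(x-x_0)$, that is,
\[
x+m\,x_0\le(m+1)y.
\]
Since $x\ge x_0=m^n$, this shows that $y\ge m^n$ and $x\le(m+1)y$.

We now count the explanations with $x\ge m^n$ points. A pruned tree at $o$ has $(m^n-1)/(m-1)$ vertices which are not leaves, and at each of them there are at most $2^{4m-3}\le2^{5(m-1)}$ choices. So there are at most $2^{5x}$ possibilities for $S$. Given $S$, list the sets $I(z)$ in order of increasing $k$, and in a fixed order within each $X_k$. By (i) and (iii), this list of $x$ subsets of $\{0,\dots,2m\}$ determines the explanation. There are thus at most $2^{(2m+6)x}$ explanations with $x$ points. Summing over $x\le(m+1)y$ gives at most
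\[
2\cdot2^{(2m+6)(m+1)y}\le2^{\kappa y}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{four}}

Suppose that $\zeta=t$, and let $S$ be a pruned tree at $o$ which is negative at time $t$. We construct an explanation at time $t$ all of whose points are bad. The points of $X_0$ are bad by the choice of $S$.

Let $k<n$ and $z=(v,\tau)\in X_k$. If $\Psi(v,\tau)$ occurs, we declare $z$ terminal. Otherwise we use Lemma~\ref{bad}(b) to choose a set $I(z)$ of $m+1$ indices which lead to bad points. This defines $X_{k+1}$. Finally, the points $(o,\tau)$ of $X_n$ are bad and have $\tau\le\zeta$. For each of them $\Xi(\tau)$ occurs, by Lemma~\ref{up}(b).

Attach to a terminal point $(v,\tau)$ the family $\Psi(v,\tau)$ if $v\ne o$, and $\Xi(\tau)$ if $v=o$. We have shown that on $\{\zeta=t\}$ there is an explanation at time $t$ all of whose attached families occur. For a fixed explanation with $y$ terminal points, these families have disjoint supports and weights at most $8m\eps$, by Lemmas~\ref{bad}(a) and~\ref{up}(a). By~\eqref{th} with $p=q=y$, they all occur with probability at most $(8m\eps)^y$. Lemma~\ref{count} now gives
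\[
P(\zeta=t)\le\sum_{y\ge m^n}2^{\kappa y}(8m\eps)^y=\sum_{y\ge m^n}(C\eps)^y\le2(C\eps)^{m^n}.
\]
Summing over times proves~\eqref{f1}.

For~\eqref{f2}, we apply Lemma~\ref{down} with $v_d=o$ and the families~\eqref{xi}. Its hypotheses hold by Lemma~\ref{up}(a), and $\{\zeta>t\}\subset G$ by Lemma~\ref{up}(b).\qed

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

We run the automaton on every $L$th generation of $\mathbb C_H$, and store the four bits of a vertex in the spins of four of its descendants. A vertex cannot know its height modulo $L$, so all residues are used at once.

Choose $L$ so large that $Q=K^L$ and $m=\lfloor(Q-3)/8\rfloor$ satisfy
\[
m\ge2,\qquad m\ge Q^\gamma,\qquad 3/Q\le\delta.
\]
Let $C$ be as in Theorem~\ref{four}, let $c=1/(2Q^2)$, and let $H\ge H_0=3L$. We write $o$ for the root of $\mathbb C_H$, and call the distance to $o$ the \emph{depth}.

Let $V$ be the set of vertices of $\mathbb C_H$ of height at least $L$. Join each vertex of $V$ of depth at least $L$ to its $L$th ancestor. This makes $V$ into a forest of complete $Q$-ary trees, with children numbered lexicographically. There is one tree $\mathbb T^z$ for each vertex $z$ of depth less than $L$. The tree $\mathbb T^o$ has height $n=\lfloor H/L\rfloor-1$, and on it we run the automaton of Definition~\ref{auto}. On $\mathbb T^z$, $z\ne o$, we run the same automaton, with the first line of~\eqref{rs} replaced by
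\begin{equation}\label{slave}
s_z\leftarrow s_o.
\end{equation}

Each $v\in V$ has $Q$ descendants at distance $L$ in $\mathbb C_H$. The spins of the first four of them are the bits $a_v,b_v,r_v,s_v$, and the other $Q-4$ copy $s_v$. The vertices of depth less than $L$ copy $s_o$. Every vertex of $\mathbb C_H$ has now received exactly one update rule, which is a copy or an odd majority.

A bit of $v$ is stored at distance $L$ from $v$, and is computed from bits of vertices within distance $2L$ of $v$. Hence the range is at most $4L$. The role of a vertex and the positions that it reads are determined by its ball of radius $4L$, so the rule is homogeneous.

Let $O$ be the set of vertices which do not store an $a$, $b$ or $r$ bit. It contains at least a fraction $1-3/Q\ge1-\delta$ of each generation. Let $M$ be the recursive majority, through voters, of the bits $s_v$ at the leaves of $\mathbb T^o$.

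By symmetry we may take $\omega=1$. Distinct bits are stored in distinct spins, so the bits of $\mathbb T^o$ form an $\eps$-perturbation of the automaton on $\mathbb T_n$. Let $\zeta$ and $\Xi$ refer to it. If $M(\eta(t'))=-1$, then some pruned tree at $o$ is negative at time $t'$, because $2m-1\ge m$. Thus the event in~\eqref{mem} implies $\zeta\le t$. Since $n\ge H/L-2$ and $N\le2K^H$,
\[
m^n\ge Q^{\gamma n}\ge Q^{-2}K^{\gamma H}\ge cN^\gamma.
\]
So~\eqref{f1} gives
\begin{equation}\label{zt}
P(\zeta\le t)\le2t\,(C\eps)^{cN^\gamma},
\end{equation}
and~\eqref{mem} follows.

We next extend~\eqref{f2} from $\mathbb T^o$ to all of $V$. Section~\ref{rep} and Lemma~\ref{down} do not use the rule for the spin of the root, so they apply to $\mathbb T^z$, $z\ne o$. Put
\[
\Xi_z(\tau)=\Psi(z,\tau)\cup\Xi(\tau-1).
\]
These families have weight at most $15m\eps$. Their supports are disjoint from each other and from those of the families $\Psi$ of the other vertices of $\mathbb T^z$.

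Let $(z,\tau)$ be bad with $\tau\le\zeta$. If $\Psi(z,\tau)$ does not occur, then $s_o(\tau-1)=-1$ by~\eqref{slave}, and $\Xi(\tau-1)$ occurs by Lemma~\ref{up}(b). In both cases $\Xi_z(\tau)$ occurs. Lemma~\ref{down}, with $v_d=z$, then shows that~\eqref{f2} holds for all $v\in\mathbb T^z$.

Finally, let $x\in O$. For some $v\in V$, either $\eta_x(t)=s_v(t)$, or $\eta_x(t)=s_v(t-1)$ unless the rule is violated at $x$ at time $t$. Therefore
\[
P\bigl(\eta_x(t)=-1,\ \zeta>t\bigr)\le(16m+1)\eps\le C\eps.
\]
Together with~\eqref{zt}, this proves~\eqref{lro}.\qed

\begin{thebibliography}{99}

\bibitem{bkmp} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres (2005). Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} \textbf{131} 311--340.

\bibitem{bs} P.~Berman and J.~Simon (1988). Investigations of fault-tolerant networks of computers. In \emph{Proc. 20th ACM Symposium on Theory of Computing} 66--77.

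\bibitem{bg} M.~Bramson and L.~F.~Gray (2021). The majority vote process and other consensus processes on trees. \emph{Ann. Appl. Probab.} \textbf{31} 169--198.

\bibitem{dg} D.~De Gaspari (2025). Fredrickson Andersen model and noisy majority vote process on nonamenable graphs. arXiv:2508.06935.

\bibitem{dh} J.~Ding and F.~Huang (2025). Non-ergodicity for the noisy majority vote process on trees. arXiv:2501.16202.

\bibitem{gacs1} P.~G\'acs (1986). Reliable computation with cellular automata. \emph{J. Comput. System Sci.} \textbf{32} 15--78.

\bibitem{gacs2} P.~G\'acs (2001). Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} \textbf{103} 45--267.

\bibitem{mos} E.~Mossel (1998). Recursive reconstruction on periodic trees. \emph{Random Structures Algorithms} \textbf{13} 81--97.

\bibitem{sst} J.~M.~Swart, R.~Szab\'o and C.~Toninelli (2022). Peierls bounds from Toom contours. arXiv:2202.10999.

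\bibitem{tsk} Z.~Tobias, C.~Stahl and V.~Khemani (2026). An intrinsically active ordered phase on a tree. arXiv:2612.15477.

\bibitem{toom} A.~L.~Toom (1980). Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems} 549--575. Dekker, New York.

\bibitem{tsi} B.~S.~Tsirelson (1978). Reliable storage of information in a system of locally interacting unreliable elements. In \emph{Locally Interacting Systems and Their Application in Biology. Lecture Notes in Math.} \textbf{653} 15--30. Springer, Berlin.

\bibitem{vn} J.~von Neumann (1956). Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies} 43--98. Princeton Univ. Press, Princeton.

\end{thebibliography}

\end{document}
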